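# GROTESQUE without expander codes: a short proof of fast noisy group testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Jahangoshahi, Bakshi and Jaggi gave adaptive, non-adaptive and two-stage algorithms for noisy group testing, with optimal or nearly optimal test counts and decoding times. We prove all three results from first principles. Their expander codes and multiplicity tests are replaced by one lookup table, which the decoder builds within its time budget. The probabilistic tools are Markov's inequality and the union bound. A separate final section improves two of the decoding times.

## 1. The theorem and its history

Among $N$ items there is an unknown set $S$ of at most $D$ *defectives*, where $2\le D\le N$. A test on a set of items (a *pool*) reports whether the pool meets $S$. Each report is flipped independently with a fixed probability $q<1/2$. Tests are performed in stages, and those in one stage may depend only on the outcomes of earlier stages.

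We use the usual RAM with $O(\log N)$-bit words, where fetching one test outcome costs one step. Decoding time includes building lookup tables and selecting the pools for the next stage. As in [1], it excludes generating the random design and physically forming the pools. Logarithms are binary.

**Theorem 1** (Cai–Jahangoshahi–Bakshi–Jaggi [1, Theorems 3, 6 and 8]). *Fix $q<1/2$ and $a\ge1$. There are randomized algorithms that, for every $S$, output $S$ with probability $1-O(D^{-a})$ within the following bounds. The constants depend only on $q$ and $a$.*

| | Stages | Tests | Decoding time |
|---|---|---|---|
| (A) | $O(\log D)$ | $O(D\log N)$ | $O(D\log N)$ |
| (B) | $1$ | $O(D\log D\log N)$ | $O(D(\log N+\log^2D))$ |
| (C) | $2$ | $O(D(\log N+\log^2D))$ | $O(D(\log N+\log^2D))$ |

The results in [1] are presented for $|S|=D=O(N^{1-\delta})$, with error probability $1/\mathrm{poly}(D)$. The form above contains them. Our resource bounds hold on every run.

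### Previous proofs

The proof in [1] uses statistical tests to recognize pools with exactly one defective. It then identifies that defective with an expander code. This step relies on the theorem of Barg and Zémor [2] that such codes have linear-time decoders with exponentially small error probability.

The simplest later treatments that I know also import an efficiently decodable code.

- **Adaptive testing.** Wang and Guruswami [3] give a streamlined "isolate and then identify" argument, aimed at the optimal leading constant. It keeps both the statistical tests and the Barg–Zémor codes.
- **Non-adaptive testing.** Singleton-only SAFFRON, due to Lee, Pedarsani and Ramchandran [4], is very simple without noise. With noise it uses an efficient error-correcting code. It decodes every pool, so its time is $O(D\log D\log N)$, which does not give (B).

Without noise, $O(D\log N)$ tests and time are achievable in one stage [5, 6]. With noise, $O(D\log N)$ non-adaptive tests are achievable with the following decoding times:

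- $O(D^2\log D\log N)$ [7];
- $O((D\log(N/D))^{1+\varepsilon})$ [8];
- $O(D^{1+\varepsilon})$ when $D=\Theta(N^\alpha)$ [9];
- $D\,\mathrm{polylog}\,N$ when $\log D\le(\log N)^{1-\Omega(1)}$ [10].

These noisy schemes use fewer tests than (B), but do not give the decoding times of Theorem 1.

### What is new

The contribution is the proof in Sections 2 and 3, which invokes no result from coding theory or group testing.

The main observation is that **a code with a fast decoding algorithm is unnecessary**. The decoder may spend time proportional to $T=D\log N$, and it only needs error probability $1/\mathrm{poly}(T)$. So we cut each item's index into blocks of about $(\log T)/18$ bits and encode each block separately. These blocks are long enough that, with high probability, none fails anywhere in the algorithm. They are also short enough that brute-force decoding of every possible received block takes total time $O(T)$.

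The rest of the argument also shrinks.

| In [1] | Here |
|---|---|
| Expander codes and their error exponents | A greedy code and a lookup table |
| Separate multiplicity tests and threshold analysis | The same lookup |
| McDiarmid's inequality and a coupon-collector stage | A $D$-element set can be split at most $D-1$ times |
| Concentration for leaf nodes and iterative graph updates | Keep one pool per fingerprint |
| Separate constructions for (B) and (C) | One construction |

The ingredients have precedents. Greedy codes are due to Gilbert [11], and exhaustive decoding of short inner codes goes back to Forney [12]. Appending a complement to detect collisions is used in [4, 10]. For (A) we use the tree algorithm of Capetanakis [13] and Tsybakov–Mikhailov [14], and a count of Bernoulli trials also appears in [3]. Random partitions and decoding only selected pools come from [1]. Birthday-paradox fingerprints come from [15] and [1].

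## 2. Reading a pool

Set
$$T=D\log N,\qquad b=\lceil(\log T)/18\rceil,\qquad h=\lceil(a+2)\log D\rceil .$$
Since $b=O(\log D+\log\log N)$, we have
$$h+b=O(\log N),\qquad h(h+b)\le 2(h^2+b^2)=O(\log^2D+\log N).\tag{1}$$

We use one elementary estimate twice. Suppose each of $8k$ coin tosses is heads with probability at least $1/2$, given the previous tosses. The number $H$ of heads satisfies $\mathbb E\,2^{-H}\le(3/4)^{8k}$. By Markov's inequality,
$$\Pr(H\le 2k)\le 4^k(3/4)^{8k}<2^{-k}.\tag{2}$$

Suppose each item $x$ has a label $g(x)\in\{0,1\}^\ell$. Define the *value* of a pool $P$ to be

- EMPTY, if $P$ contains no defective;
- the label $u$, if $P$ contains defectives and all of them have label $u$;
- COLLISION, if $P$ contains two defectives with different labels.

To *read* a pool is to determine its value.

**Lemma 2.** *After a single precomputation taking time $O(T)$, any pool with any $\ell$-bit labelling can be read using $O(\ell+b)$ non-adaptive tests and $O(\ell+b)$ time, with error probability at most $\ell\,T^{-a-2}$.*

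**Proof.** We first treat labels of exactly $b$ bits.

*The code.* By (2), a Hamming ball of radius $2b$ occupies less than a $2^{-b}$ fraction of $\{0,1\}^{8b}$. We can therefore greedily choose $2^b$ words at pairwise distance greater than $2b$. Append to each word its complement. This gives words $c(u)\in\{0,1\}^{16b}$ of weight $8b$, one for each $u\in\{0,1\}^b$. Put $c(\mathrm{EMPTY})=0^{16b}$. For every label $u$ and every $v\ne u$, including $v=\mathrm{EMPTY}$,
$$c(u)\text{ has more than }2b\text{ ones in positions where }c(v)\text{ has zeros.}\tag{3}$$

*The tests.* For $1\le i\le16b$, test $\{x\in P:c(g(x))_i=1\}$. The noiseless outcome vector $y$ is the coordinatewise OR of the words $c(g(x))$ over $x\in P\cap S$.

Let $v$ be a label or EMPTY. If $v$ is the value of $P$, then $y=c(v)$. Otherwise $y$ is at distance greater than $2b$ from $c(v)$. Indeed, either some defective in $P$ has a label $u\ne v$ and (3) applies, or $P$ has no defective and the distance is $8b$.

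Consequently, the following rule finds the value of $P$ from any word $z$ within distance $b$ of $y$:

> Return $v$ if $z$ is within distance $b$ of $c(v)$. If there is no such $v$, return COLLISION.

Construct the code and tabulate this rule for all $z\in\{0,1\}^{16b}$ by exhaustive search. This takes time $O(b\,2^{17b})=O(2^{18b})=O(T)$. Each later use of the rule takes time $O(b)$.

*The noise.* Repeat each test an odd number $r$ of times and take the majority. The majority is wrong with probability at most
$$\sum_{j>r/2}\binom rj q^j(1-q)^{r-j}\le\big(4q(1-q)\big)^{r/2}=:p.$$
Since $4q(1-q)<1$, a constant $r$ gives $p\le2^{-16-18(a+2)}$. The probability that more than $b$ of the $16b$ majorities are wrong is then at most
$$2^{16b}p^b\le2^{-18(a+2)b}\le T^{-a-2}.$$

*General labels.* Pad the labels with zeros, cut them into $\lceil\ell/b\rceil\le\ell$ blocks of $b$ bits, and read the pool once for each block. Return COLLISION if any block does. Otherwise return EMPTY if any block does. Otherwise concatenate the results. Distinct labels differ in some block, so the answer is correct whenever all the block reads are. A union bound finishes the proof. ∎

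## 3. Proof of Theorem 1

We use two labellings. The *name* of an item is its index, written with $\lceil\log N\rceil$ bits. Its *fingerprint* is an independent uniformly random string of $h$ bits. The defectives have distinct fingerprints except with probability at most $D^22^{-h}\le D^{-a}$.

It suffices to analyse the algorithms with error-free reads. To see this, fix $S$ and the random design. The error-free run of each algorithm below makes a fixed list of $O(D\log D)$ reads, with labels of length $O(\log N)$. The noisy run agrees with it until the first wrong read. By Lemma 2, the two runs differ with probability
$$O(D\log D\log N)\cdot T^{-a-2}=O(D^{-a}).$$

### Part (A)

For a binary string $v$, let $P_v$ be the set of items whose fingerprints begin with $v$.

> Start by reading the pool of all items, using names. Whenever $P_v$ returns COLLISION and $|v|<h$, read $P_{v0}$ and $P_{v1}$ in the next stage. Output all names obtained. Abort rather than exceed $16D$ reads.

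This uses at most $h+1$ stages and $O(D\log N)$ tests and time. Suppose the defectives have distinct fingerprints and there is no abort. Then each defective is output at the first prefix that separates it from the others, and nothing else is output.

It remains to bound the probability of an abort. Call $v$ *crowded* if $|v|<h$ and $|P_v\cap S|\ge2$. The search needs one read for the root and two for each crowded string. So it suffices to show
$$\Pr(\text{there are at least }8D\text{ crowded strings})<2^{-D}.\tag{4}$$

Process the crowded strings in order of length. At $v$, reveal the next fingerprint bit of each defective in $P_v$, and record heads if these bits are not all equal. Given the past, heads has probability at least $1/2$. If the process stops, continue with fair coins.

Start from the partition of $S$ into one part. Each head at a crowded string splits a part into two nonempty parts, so there are at most $D-1$ such heads. Thus, if there are at least $8D$ crowded strings, the first $8D$ tosses contain fewer than $D$ heads. Now (2) gives (4). Since $2^{-D}=O(D^{-a})$, this proves (A).

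### Parts (B) and (C)

Distribute the items independently and uniformly among $2D$ pools. Do this $h$ times independently, obtaining $2Dh$ pools.

> 1. Read all these pools using fingerprints.
> 2. For each distinct fingerprint obtained, choose one pool that returned it, and read that pool using names. Output these names. Abort rather than make more than $D$ such reads.

In each of the $h$ partitions, a given defective shares its pool with another defective with probability at most $1/2$. Hence, except with probability $D2^{-h}\le D^{-a}$, every defective is the only defective in some pool. When the defectives have distinct fingerprints, a pool returns a fingerprint exactly when it contains one defective. Step 2 therefore outputs $S$.

Step 1 takes $O(Dh(h+b))$ tests and time. Repeated fingerprints are discarded within the same time bound by inserting them into a binary trie. Step 2 takes $O(D\log N)$ tests and time. By (1), both totals are $O(D(\log N+\log^2D))$. Performing the two steps as two stages proves (C).

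For (B), perform the fingerprint tests and the name tests of all $2Dh$ pools in a single stage. This uses $O(D\log D\log N)$ tests. Run the same decoder, which looks only at the name tests of the pools it selects. Its time and error bounds are unchanged. ∎

**Remarks.** These decoders never consult the random assignment of items to fingerprints or pools. The noise level enters only through the repetition factor $r=O((1-2q)^{-2})$. The numerical constants were chosen for ease of checking and are not practical.

## 4. An addendum: decoding time $O(D\log N)$ in all three settings

This section is not needed for Theorem 1. It combines Lemma 2 and (4) with the idea of hashing the levels of a search tree [5, 6]. Here, as in [1, 5, 6], the decoder has access to the random design.

**Theorem 3.** *In parts (B) and (C) of Theorem 1, the decoding time can be reduced to $O(D\log N)$, with the other bounds unchanged.*

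**Proof.** Use fingerprints of length $2h$, and store the binary tree of all their prefixes as part of the design. Replace $h$ by $2h$ in the definition of "crowded". The proof of (4) is unchanged.

Give each node an independent uniform colour from a set of $CD$ colours, where $C=2^{15}$. Let $Q_v$ be the union of the pools $P_w$ over all nodes $w$ with the same depth and colour as $v$. There are $O(Dh)$ such unions. Perform the name tests for all of them in one stage.

The decoder runs the search from (A) to depth $2h$, reading $Q_v$ in place of $P_v$. Say that it *expands* a node when it proceeds to that node's children. It aborts on the $16D$-th expansion, and it discards repeated names using a trie. This takes time $O(D\log N)$. As before, we may assume that all reads are correct.

Call $v$ *occupied* if $P_v$ contains a defective. Say that $v$ *clashes* if some other occupied node has the same depth and colour. Every expanded node is crowded or clashes.

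*Without an abort, the search finds $S$.* Every name returned belongs to a defective. Except with probability $D^{-a}$, the first $h$ fingerprint bits distinguish the defectives. A defective is then missed only if its prefixes clash at all of the last $h$ depths. These events are independent, and each has probability at most $1/C$. So some defective is missed with probability at most $DC^{-h}\le D^{-a}$.

*An abort is unlikely.* By (4), we may fix fingerprints with fewer than $8D$ crowded nodes. An abort then gives a subtree with $16D$ nodes that contains the root and a set $W$ of $8D$ clashing nodes. A subtree is specified by two bits per node, recording which children are present. Hence there are at most $4^{16D}2^{16D}=2^{48D}$ choices of the subtree and $W$.

Fix $W$. Reveal the colours of the occupied nodes outside $W$, then of the occupied nodes in $W$, and then of the rest of $W$. Call a node of $W$ *late* if it has the same depth and colour as an earlier occupied node. Given the past, this has probability at most $1/C$.

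Suppose that $v\in W$ clashes but is not late. Then it clashes with a later occupied node $w$. By our ordering, $v$ is occupied and $w\in W$, so $w$ is late. Distinct occupied nodes of $W$ that are not late differ in depth or colour, so distinct $v$ give distinct $w$. Thus, if all of $W$ clashes, at least $4D$ of its nodes are late. This has probability at most $2^{8D}C^{-4D}$.

The probability of an abort is therefore at most $2^{56D}C^{-4D}=2^{-4D}$. This proves the claim for (B).

For (C), run the same search with fingerprints as labels. It visits the same nodes whenever the defectives have distinct fingerprints. This first stage uses $O(Dh(h+b))$ tests and $O(T+D(h+b))=O(D\log N)$ time. In the second stage, read the name in one pool per fingerprint, as in Section 3. By (1), the bounds follow. ∎

Theorem 3 does not achieve $O(D\log N)$ noisy tests and $O(D\log N)$ time together in a single stage, a problem posed as open in [3, 9].
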